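\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathcal R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\Imm}{\operatorname{Im}}

\title{Integration of the Negative Hierarchy of\\ Hydrodynamic Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for negative hierarchies of hydrodynamic type is solved by an explicit hodograph formula. It gives the unique local in time solution for arbitrary smooth strictly hyperbolic data that approach a constant state in $x$. The result covers the shallow water waves and dispersionless Toda lattice hierarchies, their analogues with any number of fields, and the dispersionless breaking soliton equations.
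\end{abstract}

\section{Introduction}

Let us take a hierarchy of hydrodynamic type equations with a recursion operator $\R$, and allow the fields to depend on one more variable $y$. Its negative hierarchy consists of the $(2+1)$-dimensional equations
\begin{equation}\label{neg}
U_t=a\R U_y+b\R^n\sigma_0,\qquad n\in{\mathbb N},\quad a,b\in{\mathbb R},
\end{equation}
where $\sigma_0$ is a symmetry. Our aim is to integrate these equations.

For the KdV recursion operator, equations of this kind go back to the breaking solitons of Bogoyavlenskii \cite{Bog}. Zheltukhin \cite{Zh} derived (\ref{neg}) for the two-component shallow water waves and dispersionless Toda lattice equations, and constructed infinitely many conservation laws for both. Earlier, Pavlov and Stoilov \cite{PS} found conservation laws and commuting flows for the systems
\begin{equation}\label{PSsys}
r^i_t=r^ir^i_y+q\,r^i_x,\qquad q_x=\Big(\sum_{j=1}^N f_j(r^j)\Big)_y,\qquad i=1,\dots,N,
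\end{equation}
which include the shallow water case. They observed that the one-component equation is linearized by a point transformation, and that this approach does not extend to more components. They left the construction of solutions as an open problem. Even the existence of smooth solutions is not clear in advance, since the term $D_x^{-1}D_y$ loses a derivative in $y$.

We work in Riemann invariants $r=(r^1,\dots,r^N)$ and study the equation
\begin{equation}\label{main}
r_t=\varphi(\R)\,r_y+\sigma ,
\end{equation}
where $\varphi$ is any real polynomial and $\sigma$ is any symmetry of hydrodynamic type. Theorem~\ref{thm} shows that its Cauchy problem has a unique smooth solution for a short time. This solution is determined by $2N$ equations that contain only integrals of the initial data. The data are $N$ arbitrary functions of two variables, and need not be small, analytic or monotone. We do assume that the $r^i$ are real and distinct and tend to constants as $x\to\pm\infty$, so vacuum states are excluded. The theorem integrates both hierarchies of \cite{Zh}, and it solves the problem of \cite{PS} for analytic $f_j$ and data of this class. It also applies to $N$-field Lax hierarchies and to semisimple bi-Hamiltonian structures. We know of no earlier solution of these Cauchy problems for $N\ge2$.

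Several known ideas enter the construction. The formula extends the hodograph method of Tsarev \cite{Ts}, and contour integrals were used in that method by Krichever \cite{Kr}. The argument $y+\varphi(z)t$ reflects the non-isospectral Lax pairs of \cite{Bog}. For two equations in $1+1$ dimensions, the feet of the characteristics serve as unknowns in \cite{SY,SZ}. Hong and Hunter \cite{HH} solved the inviscid Prandtl equation by characteristics; without pressure it is the case $N=1$, $f_1=-r$ of (\ref{PSsys}).

Section 2 describes the recursion operators, Section 3 solves the Cauchy problem, and Section 4 evaluates the formula for particular hierarchies.

\section{Hierarchy of Equations of Hydrodynamic Type and Its Recursion Operator}

Let $\Omega\subset{\mathbb R}^N$ be a convex open set on which the coordinates $r^1,\dots,r^N$ are pairwise distinct. Let $h$ be a column and $w^1,\dots,w^N$ be rows of the same length, all real analytic on $\Omega$. We write $\p_j=\p/\p r^j$ and $h_j=\p_jh$, and we do not sum over repeated indices. Consider the operator
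\begin{equation}\label{rec}
(\R\phi)^i=r^i\phi^i+r^i_x\,w^iD_x^{-1}\sum_jh_j\phi^j,\qquad D_x^{-1}=\int_{-\infty}^x dx .
\end{equation}
For $i\ne j$ we put $a_{ij}=w^ih_j/(r^j-r^i)$, and we assume throughout that
\begin{equation}\label{C}
\p_jw^i=a_{ij}(w^j-w^i),\qquad \p_jh_i=a_{ij}h_i+a_{ji}h_j .
\end{equation}
These are the equations of \cite{Ts} for commuting flows and conserved densities. A symmetry of hydrodynamic type is $\sigma^i=b^i(r)r^i_x$, where $b$ is analytic and
\begin{equation}\label{sym}
\p_jb^i=a_{ij}(b^j-b^i),\qquad i\ne j.
\end{equation}
By (\ref{C}) and (\ref{sym}) there is a column $B$ with $\p_jB=b^jh_j$, and $r^ib^i+w^iB$ again solves (\ref{sym}). So $\R$ is a recursion operator, and (\ref{neg}) is a special case of (\ref{main}).

Let us check that the hierarchies of \cite{Zh} belong to this class. Take $N\ge2$, $k\in\{0,1\}$ and
\begin{equation}\label{Lax}
L=p^{N-1}+\sum_{l=-1}^{N-2}m_lp^l,\quad m_{-1}\ne0,\qquad \{f,g\}_k=p^k(f_pg_x-f_xg_p).
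\end{equation}
The recursion operator of \cite{GZ} sends a variation $\delta L$ to $\delta'L=L\,\delta L+\{A,L\}_k$. Here $A$ is a combination of $p^{-k},\dots,p^{N-1-k}$, chosen so that $\delta'L$ contains only $p^{-1},\dots,p^{N-2}$. Suppose that $L$ has $N$ real critical points $p_i$ with distinct critical values $r^i=L(p_i)$. Since $\p r^i/\p m_l=p_i^l$, the $r^i$ are local coordinates, and $\delta L$ has components $\phi^i=\delta L(p_i)$.

\begin{lemma}\label{laxlemma}
In these coordinates the recursion operator has the form (\ref{rec}) and satisfies (\ref{C}).
\end{lemma}

\noindent{\bf Proof.} Put $\omega=p$ for $k=0$ and $\omega=\ln p$ for $k=1$. Using $L(p)=z$, we regard $\omega$ and $A$ as functions of $z$ and the fields. At fixed $z$ we have $\delta\omega=-\delta L/(p^kL_p)$ and $D_xA=-\{A,L\}_k/(p^kL_p)$. Hence
\begin{equation}\label{omega}
\delta'\omega=z\,\delta\omega+D_xA .
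\end{equation}
The condition on $\delta'L$ says that $\delta'\omega$ is $O(p^{-k})$ at $p=\infty$ and $O(p^{1-k})$ at $p=0$.

For $1\le\alpha\le N-1$, let $h^\alpha$ be the coefficient of $z^{-(\alpha+k-1)/(N-1)}$ in the expansion of $\omega$ at $p=\infty$. Let $h^0=m_{-1}$ for $k=0$ and $h^0=\ln|m_{-1}|$ for $k=1$; this is a coefficient of the expansion at $p=0$. The condition is met by $A=-{\bf A}q$, where $q=D_x^{-1}\delta h$ and the row ${\bf A}$ has entries
\[
A_0=(L^k)_{\le-k},\qquad A_\alpha=\big(L^{\frac{N-\alpha-k}{N-1}}\big)_{\ge1-k}.
\]
Evaluating $\delta'L$ at $p_i$ gives (\ref{rec}) with $w^i=-p_i^k{\bf A}_p(p_i)$.

The values of $\phi$, $r_x$ and $q$ at a point are arbitrary. So, with $\omega_j=\p_j\omega$, equality (\ref{omega}) splits into
\begin{equation}\label{split}
(z-r^j)\,\omega_j={\bf A}h_j,\qquad \p_j{\bf A}=-\omega_jw^j .
\end{equation}
We differentiate the first equality by $r^i$ and antisymmetrize in $i,j$. This gives $\p_i\omega_j=a_{ij}\omega_i+a_{ji}\omega_j$. Taking coefficients, we get the second equality of (\ref{C}). Cross differentiation of the second equality of (\ref{split}) now gives
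\[
\omega_i\big(\p_jw^i-a_{ij}(w^j-w^i)\big)=\omega_j\big(\p_iw^j-a_{ji}(w^i-w^j)\big).
\]
Since $\p_jL(p_i)=\delta_{ij}$, the function $\omega_j=-\p_jL/(p^kL_p)$ has a pole at $p_j$ and none at $p_i$. So both brackets vanish. $\Box$

\medskip
A second source of examples is a compatible pair $P,\bar P$ of local Hamiltonian operators of hydrodynamic type, with flat analytic metrics $g,\bar g$. Suppose that the eigenvalues $r^i$ of $\bar g^{\,il}g_{lj}$ are real, distinct and have nonzero differentials. By \cite{Fer} they are local coordinates in which both metrics are diagonal, and $\bar g^{\,ii}=r^ig^{ii}$.

\begin{lemma}
The operator $\R=\bar PP^{-1}$ has the form (\ref{rec}) and satisfies (\ref{C}).
\end{lemma}

\noindent{\bf Proof.} Let $h^\alpha$ be flat coordinates of $g=\sum\eta_{\alpha\beta}dh^\alpha dh^\beta$. The two metrics have the same symbols $\Gamma^i_{ij}$, $i\ne j$. Hence the Hessian $\bar\nabla dh^\alpha$ is diagonal, that is, $\p_jh_i=\Gamma^i_{ij}h_i+\Gamma^j_{ij}h_j$.

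Now $P^{-1}\phi=\sum\eta_{\alpha\beta}\,dh^\alpha D_x^{-1}dh^\beta(\phi)$. Applying $\bar P=\bar g^{-1}\bar\nabla_x$, we get (\ref{rec}) with
\[
w^i_\beta=\bar g^{\,ii}\sum_\alpha\eta_{\alpha\beta}(\bar\nabla dh^\alpha)_{ii}
=\bar g^{\,ii}\sum_{\alpha,l}\eta_{\alpha\beta}(\Gamma^l_{ii}-\bar\Gamma^l_{ii})\p_lh^\alpha .
\]
Flatness of $\bar g$ gives $\p_jw^i=\Gamma^i_{ij}(w^j-w^i)$, see \cite{Ts}. Finally, $\Gamma^j_{ii}=-g^{jj}g_{ii}\Gamma^i_{ij}$ and $\bar\Gamma^j_{ii}=(r^j/r^i)\Gamma^j_{ii}$. Therefore
\[
w^ih_j=\bar g^{\,ii}(\Gamma^j_{ii}-\bar\Gamma^j_{ii})g_{jj}=(r^j-r^i)\Gamma^i_{ij},
\]
so $a_{ij}=\Gamma^i_{ij}$. $\Box$

\section{Integration of the Negative Hierarchy}

Fix $r_\infty\in\Omega$. Let $r$ be a smooth function of $(x,y)\in{\mathbb R}^2$, and possibly of times in a compact set. We call $r$ {\it regular} if its values lie in a compact subset of $\Omega$, and $r-r_\infty$ and each of its derivatives are $O((1+|x|)^{-2})$ uniformly in the other variables.

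It is convenient to append the entry $b^i$ to the row $w^i$ and the entry $0$ to the column $h$. This changes neither $\R$ nor $a_{ij}$, and (\ref{C}) still holds. We denote the last unit column by $e$, so that $b^i=w^ie$.

\subsection{Linear Problem and Conservation Laws}

Consider the following system for a square matrix $E(z;r,s)$ and a column $Q(z;r,s)$:
\begin{equation}\label{lin}
\p_jE=\frac{h_jw^j}{z-r^j}\,E,\qquad \p_jQ=h_j\psi^j,\qquad \psi^j=\frac{1+w^jQ}{z-r^j},
\end{equation}
with $E={\rm Id}$ and $Q=0$ at $r=s$. The last entry of $Q$ is zero, so $\psi^j$ does not depend on $b$. Let $K\subset\Omega$ be compact and convex. We extend $h$ and $w^i$ holomorphically to a small convex neighbourhood $K'\subset{\mathbb C}^N$ of $K$.

\begin{lemma}\label{linlemma}
Let $r,s\in K'$, and let $z$ lie outside the segments $[r^j,s^j]$. Integration along the segment from $s$ to $r$ gives a holomorphic solution of (\ref{lin}). It satisfies
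\begin{align}
&\p_j\psi^i=a_{ij}(\psi^j-\psi^i)\quad(i\ne j),\qquad z\psi^i=r^i\psi^i+w^iQ+1,\label{psi}\\
&\frac{\p E}{\p s^j}=-E\,\frac{h_j(s)w^j(s)}{z-s^j},\qquad \frac{\p Q}{\p s^j}=-E\,\frac{h_j(s)}{z-s^j}.\label{adj}
\end{align}
As $z\to\infty$ we have $E\to{\rm Id}$ and $z\psi^i\to1$. For bounded $z$ at distance at least $\delta$ from the segments, $0<\delta<1$, each derivative of $E$, $Q$, $\psi^i$ is $O(\delta^{-C})$ for some $C$.
\end{lemma}

\noindent{\bf Proof.} Each column $Y$ of $(E,Q)$ obeys $\p_jY=h_j\chi^j$, where $\chi^j=(c+w^jY)/(z-r^j)$ and $c$ is $0$ or $1$. By (\ref{C}), for $i\ne j$,
\[
(z-r^i)\p_j\chi^i=a_{ij}(w^j-w^i)Y+(r^j-r^i)a_{ij}\chi^j=(z-r^i)a_{ij}(\chi^j-\chi^i).
\]
Hence $\p_j(h_i\chi^i)=a_{ij}h_i\chi^j+a_{ji}h_j\chi^i$, which is symmetric in $i,j$. So the system is compatible and (\ref{psi}) holds.

The block matrix $\left(\begin{smallmatrix}E&Q\\0&1\end{smallmatrix}\right)$ is the parallel transport of a flat connection from $s$ to $r$. Differentiating it with respect to the initial point gives (\ref{adj}). The connection is $O(1/z)$ for large $z$, which gives the limits. Finally,
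\[
\int_{[s^j,r^j]}\frac{|d\zeta|}{|z-\zeta|}\le C+2\ln\frac1\delta .
\]
So Gronwall's inequality bounds $E$ and $Q$ by a power of $1/\delta$, and Cauchy's estimates bound their derivatives. $\Box$

\medskip
For a regular $r$ we introduce the polynomials in $z$
\[
\phi(z)=\frac{\varphi(\R)-\varphi(z)}{\R-z}\,r_y,\qquad q(z)=e+D_x^{-1}\sum_jh_j\phi^j(z).
\]
Then equation (\ref{main}) reads, for every $z$,
\begin{equation}\label{zform}
r^i_t-\varphi(z)r^i_y=(r^i-z)\phi^i(z)+\big(w^iq(z)\big)r^i_x .
\end{equation}

\begin{lemma}\label{conslemma}
Let $r$ be a regular solution of (\ref{main}), and let $\hat r\in\Omega$ be a constant. Then $E=E(z;\hat r,r)$ and $Q=Q(z;\hat r,r)$ satisfy the conservation law
\begin{equation}\label{cons}
Q_t-\varphi(z)Q_y=\big(Eq(z)\big)_x .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By (\ref{adj}) and (\ref{zform}), the left side equals
\[
E\sum_jh_j\phi^j-E\sum_j\frac{h_jw^j}{z-r^j}\,r^j_x\,q=Eq_x+E_xq.\qquad\Box
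\]

\subsection{Contour Integrals for Smooth Data}

We shall substitute complex values of $y$ into smooth functions. For this we use almost analytic extensions, see \cite[Ch.~8]{DS}. A function of $z$ is called {\it flat} if it and all its derivatives are $O(|\Imm z|^n)$ for every $n$. For a function $f(\xi,y)$ with bounded derivatives put
\[
\tilde f(\xi,y+\ii y')=\sum_{n\ge0}\frac{(\ii y')^n}{n!}\,\chi(c_ny')\,\p_y^nf(\xi,y),
\]
where $\chi$ is an even cut-off function equal to $1$ near $0$. If $c_n\to\infty$ fast enough, then $\tilde f$ is smooth and $\bar\p\tilde f$ is flat. For regular $f$, the function $\tilde f-r_\infty$ keeps its decay in $\xi$. Two extensions of one function with flat $\bar\p$-derivatives differ by a flat function. Hence differential identities on the real axis persist up to flat terms.

Let $f$ be regular, and let the interior of $K$ contain the closure of its range. Choose $d>0$ such that $|r^i-r^j|\ge3d$ on $K$ for $i\ne j$. Choose a compact interval $J$ that contains the $2d$-neighbourhoods of all coordinates of points of $K$. Let $D_\delta$ be the rectangle ${\rm Re}\,z\in J$, $|\Imm z|\le\delta$. We put
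\[
s(z)=\tilde f\big(\xi,\,y+\eta(z)\big),
\]
where $\eta$ is a real polynomial of fixed degree. We take its coefficients and $\varepsilon$ so small that, on $D_\varepsilon$, $s(z)\in K'$ and each $s^j$ has Lipschitz constant at most $1/4$. Since $s$ is real for real $z$, we have $|\Imm s^j|\le|\Imm z|/4$.

Let $r\in K$, and let $F(z)$ be $E$, $Q$ or $\psi^i$ evaluated at $(z;r,s(z))$. By Lemma~\ref{linlemma}, $F$ is smooth off the real axis, and each of its derivatives grows at most like a power of $1/|\Imm z|$. Hence $\bar\p F=\sum_j(\p F/\p s^j)\,\bar\p s^j$ is flat. We define
\begin{equation}\label{oint}
\oint F=\lim_{\delta\to0}\frac1{2\pi\ii}\int_{\p D_\delta}F\,dz
=\frac1{2\pi\ii}\int_{\p D_\varepsilon}F\,dz-\frac1\pi\iint_{D_\varepsilon}\bar\p F\,d^2z ,
\end{equation}
where the second equality is Stokes' formula. The same definition applies to derivatives of $F$, and to products of $F$ with $1/(z-r^i)$ or with smooth functions whose $\bar\p$-derivative is flat. It has the following properties.

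\begin{itemize}
\item[(i)] Flat terms do not contribute, so the choice of extension is irrelevant. The number $\oint F$ is real, because $F(\bar z)=\overline{F(z)}$. If $s$ does not depend on $z$, it is the coefficient of $1/z$ in $F$ at infinity.

\item[(ii)] By the last expression in (\ref{oint}), $\oint F$ is smooth in all parameters, has bounded derivatives, and may be differentiated under the integral sign. Put $F_\infty=F(z;r,r_\infty)$. The mean value theorem in $s$ shows that $\oint(F-F_\infty)$ and its derivatives are $O((1+|\xi|)^{-2})$.

\item[(iii)] Suppose that $|s^l(z)-r^l|\le d/2$ on $J$ for all $l$. We define $\oint_j$ by (\ref{oint}) with $J$ replaced by $[r^j-d,r^j+d]$. The function $F$ is smooth across the real axis except within $d/2$ of the points $r^l$. So $\oint=\sum_j\oint_j$, and small shifts of the end points do not change $\oint_j$.
\end{itemize}

\noindent For analytic data, $\oint$ and $\oint_j$ are ordinary contour integrals divided by $2\pi\ii$.

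\begin{lemma}\label{reslemma}
In the situation of (iii), assume that $s^j(r^j)=r^j$. Then there is a number $\mu$ such that, for any smooth column $q(z)$ with $\bar\p q$ flat,
\[
\oint_jQ=0,\qquad \oint_j\psi^i=\mu\,\delta_{ij},\qquad
\oint_j\frac{w^i(r)Eq}{z-r^i}=\mu\,\delta_{ij}\,w^j(s)q\big|_{z=r^j}.
\]
\end{lemma}

\noindent{\bf Proof.} Put $\gamma(z)=(r^j-s^j(z))/(z-r^j)$. Then $|\gamma|\le1/4$. Since $\bar\p s=0$ on the real axis, $\gamma(z)=\gamma_0+O(|z-r^j|)$. On the segment $\zeta(\theta)=s+\theta(r-s)$ we have
\[
\frac{\dot\zeta^j}{z-\zeta^j}=\frac{\gamma}{1+(1-\theta)\gamma},
\]
and the other denominators $z-\zeta^l$ stay away from zero. Hence $Y=(E,Q)$ extends continuously to the whole $j$-th rectangle, and $Y(z)=Y(r^j)+O(|z-r^j|)$. So in the limit (\ref{oint}) only a pole $1/(z-r^j)$ can contribute, and it gives the usual residue.

At $z=r^j$ we have $\zeta^j\equiv r^j$. Consider the row $u(\theta)=(0,1)+w^j(\zeta)Y(\theta)$, where $Y(\theta)$ is the solution along the segment. Using (\ref{C}) and $w^jh_l=(\zeta^l-\zeta^j)a_{jl}$, we find
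\[
\dot u=\Big(\frac{\gamma_0\,w^jh_j}{1+(1-\theta)\gamma_0}-\sum_{l\ne j}a_{jl}\dot\zeta^l\Big)u .
\]
The bracket is a scalar, so $u(1)=\mu u(0)$ for some $\mu$. This means that $w^j(r)E=\mu w^j(s)$ and $1+w^j(r)Q=\mu$. $\Box$

\subsection{The Cauchy Problem}

\begin{theorem}\label{thm}
Let $\R$ be an operator (\ref{rec}) satisfying (\ref{C}), and let $r_0(x,y)$ be regular. Then, for some $t_*>0$, equation (\ref{main}) has a regular solution on $|t|\le t_*$ with $r|_{t=0}=r_0$. Two regular solutions with the same initial value coincide on their common time interval.

The value $r=r(x,y,t)$ and $N$ auxiliary numbers $\xi^1,\dots,\xi^N$ form the unique solution near $r=r_0(x,y)$, $\xi^j=x$ of the equations
\begin{align}
&r^i=r_0^i\big(\xi^i,\,y+\varphi(r^i)t\big),\label{hod1}\\
&\int_{-\infty}^x\Big(\oint\psi^i-1\Big)d\xi+\sum_{j=1}^N\int_x^{\xi^j}\Big(\oint_j\psi^i\Big)d\xi=t\,b^i(r),\label{hod2}
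\end{align}
where $i=1,\dots,N$ and $\psi^i=\psi^i\big(z;\,r,\,\tilde r_0(\xi,y+\varphi(z)t)\big)$.
\end{theorem}

\noindent{\bf Proof.} {\it Step 1. The implicit equations.} Let $\varphi=\sum_{m=0}^n\varphi_mz^m$ with $n\ge1$. We introduce independent small times $t_0,\dots,t_n,\tau$ and put
\[
\eta(z)=\sum_mt_mz^m,\qquad s(z)=\tilde r_0(\xi,y+\eta(z)).
\]
For $\xi^j$ close to $x$ and $r$ close to $r_0(x,y)$, we define
\[
\Lambda F=x\oint F_\infty+\int_{-\infty}^x\oint(F-F_\infty)\,d\xi+\sum_j\int_x^{\xi^j}\oint_jF\,d\xi .
\]
By (iii), the $x$-derivative of this expression is zero. So $W^i=\Lambda\psi^i$ and $Z=\Lambda Q$ are functions of $\xi^1,\dots,\xi^N$, $r$, $y$ and $t_0,\dots,t_n$. Up to flat terms we have $\p_{t_{m+1}}F=z\,\p_{t_m}F$. Hence (\ref{lin}) and (\ref{psi}) give
\begin{equation}\label{WZ}
\p_jW^i=a_{ij}(W^j-W^i),\qquad \p_jZ=h_jW^j,\qquad W^i_{t_{m+1}}=r^iW^i_{t_m}+w^iZ_{t_m},
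\end{equation}
with $i\ne j$ in the first equality. Consider the system
\begin{equation}\label{multi}
r^i=r_0^i\big(\xi^i,y+\eta(r^i)\big),\qquad W^i-\tau b^i(r)=x .
\end{equation}
Since $\oint\psi^i_\infty=1$, it becomes (\ref{hod1}), (\ref{hod2}) for $t_m=\varphi_mt$, $\tau=t$.

When all times vanish, $s$ does not depend on $z$, and $\oint\psi^i=1$. Hence $W^i=x$ for $\xi^1=\dots=\xi^N=x$ and every $r$. So $\xi^j=x$, $r=r_0(x,y)$ solves (\ref{multi}). At this solution $\p_jW^i=0$ and
\[
\frac{\p W^i}{\p\xi^j}=\oint_j\frac1{z-r^i}=\delta_{ij}.
\]
Thus the Jacobian matrix is block triangular with unit diagonal.

We take $\xi^j-x$ and $r-r_0(x,y)$ as unknowns. By (ii), all derivatives of the equations are then bounded uniformly in $(x,y)$. The implicit function theorem gives a unique small solution for times in a ball independent of $(x,y)$. The functions $\xi^j-x$ and $r$ and all their derivatives are bounded. The first equation of (\ref{multi}) then shows that $r$ is regular.

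\medskip\noindent
{\it Step 2. The solution satisfies (\ref{main}).} By the first equation of (\ref{multi}), Lemma~\ref{reslemma} applies to $\oint_j$ at $\xi=\xi^j$. So on the solution
\[
\frac{\p Z}{\p\xi^j}=0,\qquad \frac{\p W^i}{\p\xi^j}=0\quad(i\ne j).
\]
By (\ref{sym}), (\ref{WZ}) and (\ref{multi}), we also have $\p_j(W^i-\tau b^i)=0$ for $i\ne j$. Thus the Jacobian matrix splits into invertible $2\times2$ blocks, one for each pair $(r^i,\xi^i)$. Consequently, a vector field in $(x,y,t_0,\dots,t_n,\tau)$ annihilates $r^i$ if it annihilates the two $i$-th equations at fixed $r$ and $\xi^1,\dots,\xi^N$.

Let $g_m$ be the partial derivative $-Z_{t_m}$, evaluated on the solution. By (\ref{WZ}), the vector fields
\[
\p_{t_0}-\p_y,\qquad \p_\tau-b^i\p_x,\qquad \p_{t_{m+1}}-r^i\p_{t_m}-(w^ig_m)\p_x
\]
have this property. Hence
\begin{equation}\label{flows}
r_{t_0}=r_y,\qquad r_\tau=\sigma,\qquad r^i_{t_{m+1}}=r^ir^i_{t_m}+(w^ig_m)r^i_x .
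\end{equation}
To identify $g_m$, we evaluate $V=xh+\tau B-Z$ on the solution. In $dV$ the coefficient of $dr^j$ is $h_j(x+\tau b^j-W^j)=0$, and the coefficient of $d\xi^j$ is also zero. Therefore $V_x=h$ and $V_{t_m}=g_m$, so $(g_m)_x=h_{t_m}$. By (ii), $g_m\to0$ as $x\to-\infty$.

Thus $g_m=D_x^{-1}h_{t_m}$, and (\ref{flows}) gives $r_{t_m}=\R^mr_y$. Setting $t_m=\varphi_mt$ and $\tau=t$, we obtain (\ref{main}).

\medskip\noindent
{\it Step 3. Uniqueness.} Let $r$ be any regular solution. Fix $(x,y,t)$ with $t$ small, and put $\hat r=r(x,y,t)$. Taking $z=r^j$ in (\ref{zform}), we see that $r^j$ is constant along the integral curves of
\[
\p_t-\varphi(r^j)\p_y-\big(w^jq(r^j)\big)\p_x .
\]
At time $t'$ between $0$ and $t$, the curve through $(x,y,t)$ is at the point $\big(X_j(t'),\,y+\varphi(\hat r^j)(t-t')\big)$. Here $\dot X_j=-w^jq(\hat r^j)$, so $X_j-x=O(t)$ uniformly. In particular, $\hat r$ and $\xi^j=X_j(0)$ satisfy (\ref{hod1}).

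We evaluate the extensions of $r$ and $q(z)$ at $\big(\xi,\,y+\varphi(z)(t-t'),\,t'\big)$ and call the results $s$ and $\tilde q$. Let $E$, $Q$, $\psi^i$ have arguments $(z;\hat r,s)$. Up to flat terms, the computation in Lemma~\ref{conslemma} gives
\[
\p_{t'}\psi^i=\p_\xi\beta^i,\qquad \beta^i=\frac{w^i(\hat r)E\tilde q}{z-\hat r^i}.
\]
As $\xi\to-\infty$, we have $s\to r_\infty$ and $\tilde q\to e$, together with all derivatives. Since $E\to{\rm Id}$ at $z=\infty$, it follows that $\oint\beta^i\to w^i(\hat r)e=b^i(\hat r)$. Now put
\[
\Phi^i(t')=\int_{-\infty}^x\Big(\oint\psi^i-1\Big)d\xi+\sum_j\int_x^{X_j(t')}\Big(\oint_j\psi^i\Big)d\xi .
\]
When we differentiate in $t'$, the terms at $\xi=x$ cancel by (iii). We get
\[
\dot\Phi^i=-b^i(\hat r)+\sum_j\oint_j\big(\beta^i+\dot X_j\psi^i\big)\Big|_{\xi=X_j}.
\]
At $\xi=X_j$ we have $s^j(\hat r^j)=\hat r^j$. By Lemma~\ref{reslemma}, the $j$-th term equals $\mu\delta_{ij}\big(w^jq(\hat r^j)+\dot X_j\big)=0$. Also $\Phi^i(t)=0$, because at $t'=t$ we have $X_j=x$ and $s$ does not depend on $z$. Hence $\Phi^i(0)=t\,b^i(\hat r)$, which is (\ref{hod2}).

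Both $\xi^j-x$ and $\hat r-r_0(x,y)$ are $O(t)$ uniformly. So for small $t$ the solution $r$ is the one found in Step 1. The same argument applies at any initial time. Therefore the set of times at which two regular solutions agree is open as well as closed. $\Box$

\section{Examples of Negative Hierarchies}

To apply Theorem~\ref{thm} we only need the functions $\psi^i$. They do not depend on $\varphi$ or $b$, so one formula serves a whole negative hierarchy. Below, $h$ and $w^i$ are written without the appended entries.

\subsection{Shallow Water Wave Equation ($k=0$ case)}

In the symmetric variables of \cite{Zh}, the equation $U_t=\R U_y$ is
\begin{align*}
u_t&=(u+v)u_y+2uv_y+u_xD_x^{-1}(u+v)_y,\\
v_t&=(u+v)v_y+2vu_y+v_xD_x^{-1}(u+v)_y .
\end{align*}
Put $r^1=u+v-2\sqrt{uv}$ and $r^2=u+v+2\sqrt{uv}$. The region $u>v>0$ becomes $\Omega=\{0<r^1<r^2\}$. If $u+v$ and $uv$ are taken as the fields, we may use $\Omega=\{r^1<r^2\}$, which only requires the depth $uv$ to be positive. We have $w^1=w^2=1$ and $h=(r^1+r^2)/2$. The solution of (\ref{lin}) gives
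\[
\psi^i=\frac1{z-r^i}\sqrt{\frac{(z-s^1)(z-s^2)}{(z-r^1)(z-r^2)}}\,,
\]
where the root tends to $1$ as $z\to\infty$.

\subsection{Toda Lattice Equation ($k=1$ case)}

Here the equation $U_t=\R U_y$ is
\begin{align*}
u_t&=(u+v)u_y+2uv_y+uv_xD_x^{-1}(\ln uv)_y,\\
v_t&=(u+v)v_y+2vu_y+vu_xD_x^{-1}(\ln uv)_y .
\end{align*}
With the same $r^1,r^2$ we have $w^2=-w^1=(r^2-r^1)/4$ and $h=\ln uv$. Put
\[
\Delta=(z-r^1)(z-r^2),\qquad \rho(r)=2\ln\frac{\sqrt{z-r^1}-\sqrt{z-r^2}}{\sqrt{z-r^1}+\sqrt{z-r^2}} .
\]
Then $\p_j\rho=\sqrt\Delta\,h_j/(z-r^j)$ and $w^jh_j=1/2$. Hence $Q=(\rho(r)-\rho(s))/\sqrt\Delta$, where $\sqrt\Delta\sim z$ at infinity, and
\[
\psi^i=\frac1{z-r^i}\Big(1+w^i(r)\,\frac{\rho(r)-\rho(s)}{\sqrt\Delta}\Big).
\]

\subsection{Equations with $N$ Fields}

\begin{example}\rm
Take the Lax function (\ref{Lax}), and let $\lambda_1,\dots,\lambda_N$ be the roots of $L(p)=z$. By (\ref{lin}) and (\ref{split}), $\p_j({\bf A}Q)=\omega_j$ at each root. So at $p=\lambda_a$ the Laurent polynomial ${\bf A}Q$ takes the value $\delta_a=\omega_a(r)-\omega_a(s)$, the increment of $\omega(\lambda_a)$ along the segment from $s$ to $r$. Since $p^k{\bf A}Q$ is a polynomial of degree less than $N$, interpolation gives
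\[
{\bf A}Q=(L-z)\sum_a\frac{\delta_a\,(p/\lambda_a)^{1-k}}{L_p(\lambda_a)(p-\lambda_a)} .
\]
Using $w^i=-p_i^k{\bf A}_p(p_i)$, we obtain
\[
\psi^i=\frac1{z-r^i}-p_i^k\sum_{a=1}^N\frac{\delta_a}{L_p(\lambda_a)(p_i-\lambda_a)^2}.
\]

The conservation laws of \cite{Zh} also extend to every $N$. For $r_t=\R r_y$, equality (\ref{omega}) reads $\omega_t=z\omega_y-({\bf A}q)_x$. We expand it on the branch $p\to0$. By Lagrange inversion, the coefficient of $z^{-n}$ in $\omega$ is $T_n/n$, where $T_n=(L^n)_{=k-1}$. If ${\bf A}^{(n)}$ is the coefficient of $z^{-n}$ in ${\bf A}$, then
\[
\frac{\p}{\p t}T_n=\frac{n}{n+1}\,\frac{\p}{\p y}T_{n+1}-n\,\frac{\p}{\p x}\big({\bf A}^{(n)}q\big),\qquad n\ge1 .
\]
\end{example}

\begin{example}\rm
For the systems (\ref{PSsys}) with analytic $f_j$, we have $w^i=1$ and $h=\sum f_j(r^j)$. Then $a_{ij}=f_j'/(r^j-r^i)$, so (\ref{C}) holds, and
\[
\psi^i=\frac1{z-r^i}\exp\sum_{j=1}^N\int_{s^j}^{r^j}\frac{f_j'(\zeta)\,d\zeta}{z-\zeta}.
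\]
For $f_j=\kappa_jr^j$ the exponential equals $\prod_j\big((z-s^j)/(z-r^j)\big)^{\kappa_j}$. In the simplest case $N=1$, $\kappa_1=1$, the integral $\oint\psi^1$ is a residue. Equations (\ref{hod1}), (\ref{hod2}) then become
\[
r=r_0(\xi^1,y+rt),\qquad x=\xi^1-t\int_{-\infty}^{\xi^1}(\p_yr_0)(\xi,y+rt)\,d\xi .
\]
\end{example}

\noindent{\bf Remark.} The restriction to a finite time in Theorem~\ref{thm} cannot be removed, because of the overturning mechanism of \cite{Bog}. Let $\varphi(z)=z$, so that $r^j_t=r^jr^j_y+v^jr^j_x$ with $v^j=w^jq$. Along a $j$-th characteristic,
\[
\frac{d}{dt}r^j_x=(r^j_y+v^j_x)\,r^j_x,\qquad \frac{d}{dt}r^j_y=(r^j_y)^2+v^j_y\,r^j_x .
\]
If $\p_xr_0^j=0$ and $\p_yr_0^j=\nu>0$ at some point, then $r^j_y=\nu/(1-\nu t)$ on the characteristic from that point. So a regular solution cannot reach $t=1/\nu$.

Such a point exists whenever $r_0$ is not constant and tends to $r_\infty$ as $|y|\to\infty$, uniformly in $x$. Indeed, for some $j$ one of the Lipschitz functions $\sup_xr_0^j$, $\inf_xr_0^j$ has a positive derivative at a value of $y$ where it differs from $r^j_\infty$. At that $y$ the extremum in $x$ is attained, and it gives the required point.

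\end{document}
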